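\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\dB}{{\partial B_R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\en}[1]{|#1|^{(R)}}
\newcommand{\br}[1]{\langle #1\rangle}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\begin{document}
\title{Artificial boundary conditions of optimal order for stationary viscous flow around a rotating and translating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

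\begin{abstract}
We approximate the stationary incompressible flow around a rotating and translating Lipschitz body $\D$ by flows in $B_R\setminus\overline\D$. For the linearized system, Deuring, Kra\v cmar and Ne\v casov\'a proved that a certain Robin condition on $\dB$ gives the truncation error $O(R^{-1})$. We show that this order is exact for their condition, and that another explicit scalar Robin coefficient gives $O(R^{-2})$ in the same norm if the force decays fast enough. No pointwise energy-stable condition does better. For the Navier--Stokes system, the new condition approximates every nondegenerate solution, of any size, with error $O(R^{-2}\ln R)$. This order is exact whenever the leading term of the wake is nonzero.
\end{abstract}

\section{Introduction}

We study the two systems
\begin{align}
Lu+\nabla p&=F,\qquad \dv u=0,\label{lin}\\
Lu+\tau(u\cdot\nabla)u+\nabla p&=F,\qquad \dv u=0\label{nl}
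\end{align}
in $\overline\D^c:=\R^3\setminus\overline\D$, with $u=b$ on $\partial\D$, where
\[
Lu:=-\Delta u+(\tau e_1-\varrho\,e_1\times x)\cdot\nabla u+\varrho\,e_1\times u,\qquad \tau>0,\quad\varrho\ne0 .
\]
The set $\D\ne\emptyset$ is open, bounded and Lipschitz, and its exterior is connected. It represents a body that translates along the $x_1$-axis and spins about it. We replace $\overline\D^c$ by $\D_R:=B_R\setminus\overline\D$ and impose
\begin{equation}\label{abc}
\LL_m(V,P):=\partial_rV-Pn+mV=0\quad\text{on }\dB,
\end{equation}
where $n:=x/|x|$ and $\partial_r:=n\cdot\nabla$. The error of the resulting velocity $V_R$ is measured by
\[
\en v:=\Bigl(\int_{\D_R}|\nabla v|^2\,dx+\frac\tau2\int_\dB|v|^2\,do\Bigr)^{1/2}.
\]
Put $\sigma(x):=|x|-x_1$ and $s:=1+\sigma$. Suppose that $|F|\le\gamma|x|^{-A}s^{-B}$ near infinity, with $\kappa:=A+\min\{1,B\}>3$. Deuring, Kra\v cmar and Ne\v casov\'a \cite[Theorem 3.9]{DKN} proved $\en{u-V_R}\le CR^{-1}$ for \eqref{lin} with the coefficient
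\[
m_R^0:=\frac\tau2(1-n_1),
\]
assuming that $\D$ is $C^2$-bounded and $A\ge5/2$; see also \cite{DKN21}. We propose the coefficient
\begin{equation}\label{mR}
m_R:=\frac1R+\frac\tau2(1-n_1)(1+\zeta_R),\qquad \zeta_R:=\frac{\sigma^2}{\sigma^2+\sqrt R}.
\end{equation}

The paper has three aims.

First, we show that for \eqref{lin} the coefficient $m_R$ gives the error $O(R^{-2})$ if $\kappa>4$. If $3<\kappa\le4$, it gives $O(R^{-\lambda})$ for each $\lambda<\kappa-2$ (Theorem \ref{main}). So the order is better than $R^{-1}$ for all data admitted in \cite{DKN}.

Second, we prove lower bounds. With $m_R^0$ the error is of exact order $R^{-1}$, unless one linear functional of the flow vanishes (Theorem \ref{exact}). The order $R^{-2}$ cannot be improved by any boundary condition that satisfies the energy inequality pointwise on $\dB$, whether it is scalar or matrix-valued, linear or not (Theorem \ref{barrier}).

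Third, we treat \eqref{nl} for $\kappa>4$ without a smallness assumption. Every nondegenerate solution is approximated with error $O(R^{-2}\ln R)$, and the logarithm does occur (Theorem \ref{mainnl}).

The choice \eqref{mR} has the following reason. Outside the wake, $u$ is to leading order a source flow, which $\LL_m$ maps to a multiple of $(m+\tau n_1)n$. For $m=2m_R^0$ this is a constant normal stress, which changes only the pressure. Inside the wake the correct coefficient is $m_R^0+1/R$, and $\zeta_R$ switches between the two values. There remains a lateral pressure dipole, which the rotational term balances with a velocity of size $R^{-3}$. This step needs $\varrho\ne0$.

For a body that does not rotate, conditions of type \eqref{abc} were analysed by Deuring and Kra\v cmar \cite{DK00,DK04}. Eiter and Silvestre \cite{ES} obtained the order $R^{-1/2}$ for small time-periodic flows, with the coefficient $m_R^0+1/R$ and a quadratic boundary term. To our knowledge, no order beyond $R^{-1}$ has been proved for a local condition when $\tau>0$. Fitting a Robin coefficient to the leading asymptotic term is a classical idea; see \cite{BGT} and, for the Stokes system, \cite{NS}. Heuveline and Wittwer \cite{HW} use the wake and the source flow in a nonlocal condition, which they test numerically. The leading term of $u$ in the rotating case was found in \cite{Ky,DKN17}. Our splitting into an axisymmetric and an oscillating part corresponds to the splitting of time-periodic flows in \cite{EK}, and the existence argument in Section 5 follows the pattern of \cite{BRR}.

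The rest of this section contains notation and auxiliary results. Section 2 describes the exterior flow on $\dB$. The linear error estimate is proved in Section 3 and the lower bounds in Section 4. Section 5 is devoted to \eqref{nl}.

\subsection*{Definitions and notation}

Fix $S\ge1$ with $\overline\D\subset B_S$, and let $R\ge10S$. Positive constants $C,c$ may depend on the data and on the exterior solution, but never on $R$. We write $x':=(0,x_2,x_3)$, $\nabla':=(0,\partial_2,\partial_3)$ and $\br x:=1+|x|$. The norm of $L^2(\dB)$ is denoted by $\|\cdot\|_\dB$. Put
\[
W_R:=\{v\in H^1(\D_R)^3: v|\partial\D=0\},\qquad X_R:=\{v\in W_R:\dv v=0\},
\]
both with the norm $\en\cdot$, and $\Sigma_R:=B_R\setminus\overline{B_{R-1}}$. Elements of $W_R$ are extended by zero to $\D$. The Sobolev inequality on $B_1$, scaling, and integration along rays give
\begin{equation}\label{sob}
\|v\|_{L^6(B_R)}+\|v\|_{H^1(\Sigma_R)}\le C\bigl(\|\nabla v\|_{L^2(B_R)}+\|v\|_\dB\bigr)\qquad(v\in H^1(B_R)).
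\end{equation}
Fix a smooth radial function $\phi$ with $\phi=0$ on $B_{2S}$ and $\phi=1$ outside $B_{3S}$. Let $\mathfrak B$ be Bogovskii's right inverse of the divergence on $B_{4S}\setminus\overline{B_S}$. It maps functions in $W_0^{k,q}$ with mean zero boundedly into $W_0^{k+1,q}$, for $k\ge0$ and $1<q<\infty$ \cite[Section III.3]{Ga}.

Let $O_\theta$ be the rotation by $\theta$ about $e_1$, and put
\[
T_\theta v(x):=O_\theta^Tv(O_\theta x),\qquad \overline v:=\frac1{2\pi}\int_0^{2\pi}T_\theta v\,d\theta,\qquad \A v:=(e_1\times x)\cdot\nabla v-e_1\times v .
\]
Then $\A$ generates the group $T_\theta$, and $L=-\Delta+\tau\partial_1-\varrho\A$. Finally put
\[
G(z):=\frac1{4\pi|z|},\qquad \chi(z):=\frac{e^{-\tau\sigma(z)/2}}{4\pi|z|},\qquad E(z):=\int_0^\infty\Lambda(z-\tau te_1,t)\,dt,
\]
where $\Lambda$ is the velocity part of the fundamental solution of the time-dependent Stokes system. Thus $E$ is the Oseen tensor, with symbol $(I-|\xi|^{-2}\xi\otimes\xi)(|\xi|^2+i\tau\xi_1)^{-1}$, and $\chi$ has the symbol $(|\xi|^2+i\tau\xi_1)^{-1}$.

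\subsection*{Auxiliary results}

\begin{lem}\label{geo}
Let $x=y+z$. Then
\begin{gather}
\sigma(x)\le\sigma(y)+\sigma(z),\quad s(x)\le s(y)s(z),\quad |x|\sigma(x)\le8\bigl(|y|\sigma(y)+|z|\sigma(z)\bigr),\label{tri}\\
|x'|^2\le\bigl|x-|x|e_1\bigr|^2=2|x|\sigma(x),\quad|\nabla\sigma|^2=2\sigma/|x|,\quad\partial_1\sigma=-\sigma/|x|.\label{sig}
\end{gather}
Moreover $\int_{\partial B_t}\varphi(\sigma)\,do=2\pi t\int_0^{2t}\varphi(\sigma)\,d\sigma$. In particular, $\int_{\partial B_t}s^{-B}do$ is at most $Ct$ if $B>1$, and at most $Ct\ln(2+t)$ if $B=1$.
\end{lem}
\begin{pf}
Let $\delta(x)$ be the distance from $x$ to the half-line $[0,\infty)e_1$. This function is subadditive, and $\delta(x)\le|x-|x|e_1|\le2\delta(x)$. This gives the last inequality in \eqref{tri}. The rest is direct computation.
\end{pf}

\begin{lem}
For $z\ne0$, $t>0$, $j\ge0$ and multi-indices $\nu$,
\begin{gather}
|\partial_t^j\partial^\nu\Lambda(z,t)|\le C(|z|^2+t)^{-(3+|\nu|)/2-j},\label{Lam}\\
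|E|\le C(|z|s)^{-1},\quad|\nabla E|\le C(|z|s)^{-3/2}\max\{1,|z|^{-1/2}\},\quad|\partial_1E|\le C|z|^{-2},\label{E}\\
|\partial_1^j\partial^\nu\chi(z)|\le C|z|^{-1-j-|\nu|/2}e^{-\tau\sigma(z)/4}\quad\text{if }|z|\ge1,\label{chi}\\
Ee_1=\chi e_1+\tau^{-1}\nabla(G-\chi),\qquad\partial_1E=\partial_1\chi\,I+\tau^{-1}\nabla^2(G-\chi).\label{E1}
\end{gather}
\end{lem}
\begin{pf}
Inequality \eqref{Lam} is Solonnikov's estimate, and the first two bounds in \eqref{E} are from \cite{KNP}. All three are stated in this form in \cite[Section 2]{DKN17}. By \eqref{sig} and homogeneity, $|\partial_1^j\partial^\nu\sigma|\le Cs|z|^{-j-|\nu|/2}$ for $|z|\ge1$, which implies \eqref{chi}. The identities \eqref{E1} follow by comparing symbols. Together with \eqref{chi}, they give the last bound in \eqref{E} for $|z|\ge1$. For $|z|<1$ it follows from the second bound.
\end{pf}

\section{Decay estimates}

Throughout, we assume that $b\in H^{1/2}(\partial\D)^3$ and that $F$ is measurable, with
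\begin{equation}\label{F}
F\in L^{6/5}(\D_S)^3,\qquad|F|\le\gamma|x|^{-A}s^{-B}\ \text{ for }|x|\ge S,\qquad\kappa=A+\min\{1,B\}>3 .
\end{equation}
A \emph{weak solution} of \eqref{lin} or \eqref{nl} is a distributional solution with $u\in L^6$, $\nabla u\in L^2$, $u|\partial\D=b$ and $p\in L^2(\D_t)$ for all $t\ge S$. For existence in the linear case, see \cite[Theorem VIII.1.2]{Ga}.

If $B\le1$, then \eqref{F} also holds with the exponents $(\kappa-1-\delta,1+\delta)$ for each small $\delta>0$, because $s\le3|x|$. So in the proofs we may and do assume that $A>2$ and $B>1$. Put
\[
\omega(y):=\br y^{-A}s(y)^{-B},\qquad\varepsilon_R:=R^{-2}+R^{1-A}\ln R .
\]
By Lemma \ref{geo}, $\omega\in L^1(\R^3)$ and
\begin{equation}\label{mom}
\int_{B_{R/2}^c}\omega\le CR^{2-A},\qquad\int_{B_R}\br y\,\omega\le C\int_0^R(1+t)^{2-A}dt\le CR^2\varepsilon_R .
\end{equation}

\subsection*{Decay estimates in the linear case}

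Let $(u,p)$ be a weak solution of \eqref{lin}, and let $\Phi:=\int_{\partial B_S}u\cdot n\,do$ be its flux. For a vector field $f$ we write $\nabla G*f:=\sum_j\partial_jG*f_j$.

\begin{lem}\label{rep}
There is a field $f$ on $\R^3$ with $|f|\le C\omega$ and $f=F$ outside $B_{4S}$ such that, after adding a constant to $p$,
\begin{equation}\label{repr}
u=E*\overline f+U^\perp-\Phi\nabla G,\qquad p=-\nabla G*f+\tau\Phi\,\partial_1G\qquad\text{for }|x|>4S .
\end{equation}
Here $\overline{U^\perp}=0$, and $|U^\perp|+|\nabla U^\perp|\le CR^{-1}\varepsilon_R$ on $\dB$.
\end{lem}
\begin{pf}
By interior regularity for the Stokes system \cite[Section IV.4]{Ga}, we have $u\in W^{2,q}_{\rm loc}$ and $p\in W^{1,q}_{\rm loc}$ in $\{|x|>S\}$ for all $q<\infty$. The pair $(-\Phi\nabla G,\tau\Phi\partial_1G)$ solves the homogeneous system there, and $v:=u+\Phi\nabla G$ has flux zero. Put
\[
U:=\phi v-\mathfrak B(\nabla\phi\cdot v),\qquad P:=\phi\,(p-\tau\Phi\partial_1G),\qquad f:=LU+\nabla P .
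\]
Then $U\in L^6(\R^3)^3$ and $\dv U=0$. The field $f$ is bounded and equals $F$ outside $B_{4S}$.

Following \cite{GT}, put $w(t):=\Lambda(\cdot-\tau te_1,t)*T_{\varrho t}f$. Then $\partial_tw+Lw=0$, and $w(0)=f+\nabla(\nabla G*f)$ is the solenoidal part of $f$. Since $f\in L^1\cap L^\infty$, we have $\|w(t)\|_6\le C\min\{1,t^{-5/4}\}$. Hence $\widetilde U:=\int_0^\infty w\,dt$ lies in $L^6$ and satisfies $L\widetilde U=w(0)$.

The field $D:=U-\widetilde U$ is solenoidal and $LD$ is a gradient. As $L$ commutes with $\curl$, we get $L\Delta D=0$. So $D_j:=\int_0^{2\pi}e^{-ij\theta}T_\theta D\,d\theta$ satisfies $(-\Delta+\tau\partial_1-ij\varrho)\Delta D_j=0$ for $j\in\mathbb Z$. The symbol of this operator vanishes only at $\xi=0$. Thus $D_j$ is a polynomial in $L^6$, that is, $D_j=0$. Therefore $U=\widetilde U$, and $P+\nabla G*f$ is constant. This proves \eqref{repr}, with
\[
U^\perp(x):=\int_{\R^3}\int_0^\infty\Lambda(x-y-\tau te_1,t)\,T_{\varrho t}(f-\overline f)(y)\,dt\,dy .
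\]
Clearly $\overline{U^\perp}=0$. Put $z:=x-y$, and split the inner integral smoothly into parts over $t\le2$ and $t\ge1$.

For $t\le2$ we have $|z-\tau te_1|^2+t\ge c(|z|^2+t)$. By \eqref{Lam}, this part and its $x$-gradient are bounded by $C|z|^{-2}\br z^{-1}\omega(y)$.

The function $t\mapsto T_{\varrho t}(f-\overline f)(y)$ is periodic with mean zero. So it has periodic primitives of every order, each bounded by $C\omega(y)$. In the part $t\ge1$ we integrate by parts four times. There $|z-\tau te_1|^2+t\ge c((z_1-\tau t)^2+\br z)$, so this part and its gradient are bounded by
\[
C\omega(y)\Bigl(\br z^{-3}+\int_\R\bigl((z_1-\tau t)^2+\br z\bigr)^{-7/2}dt\Bigr)\le C\br z^{-3}\omega(y).
\]
Now let $|x|=R$. The region $|y|<R/2$ contributes at most $CR^{-3}$. For $|y|\ge R/2$ we have $\omega(y)\le C(R+|z|)^{-A}$, which gives the contribution $CR^{-A}\ln R$.
\end{pf}

For given $R$, write $f=f_i+f_e$, where $f_i=f$ on $B_{R/2}$ and $f_i=0$ elsewhere. We first consider $U_e:=E*\overline{f_e}$ and $P_e:=-\nabla G*f_e$.

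\begin{lem}\label{far}
Let $|x|=R$, $s=s(x)$ and $d:=(Rs)^{1/2}$. Then, at the point $x$,
\[
s|U_e|+d\,|\nabla U_e|\le CR^{1-A}\ln R,\qquad d\,(|\partial_1U_e|+|P_e|)\le CR^{1-A}.
\]
If $s\ge R/2$, then $|U_e|+|\nabla U_e|\le CR^{-A}$.
\end{lem}
\begin{pf}
All integrals are taken over $|y|\ge R/2$, and $z:=x-y$. We have $|y|\ge c(R+|z|)$, so \eqref{E} and Lemma \ref{geo} give
\begin{equation}\label{far1}
\int|E(z)||y|^{-A}dy\le CR^{1-A}\ln R,\qquad\int s(z)^{1/2}|\nabla E(z)||y|^{-A}dy\le CR^{1/2-A}\ln R .
\end{equation}
As $s\le s(y)s(z)$, the second inequality yields the bound for $d|\nabla U_e|$.

By \eqref{sig}, the function $\sqrt{s(\cdot)}$ has gradient at most $R^{-1/2}$ outside $B_{R/2}$. Since $d\le2R$, it follows that $s(y)>s/2$ if $|z|\le d/4$. If $|z|>d/4$, then $|z|\ge c(d+||y|-R|)$. Hence
\[
|\partial_1U_e|+|P_e|\le C\int\frac{\omega(y)}{|z|^2}\,dy\le Cd\,R^{-A}s^{-B}+C\int_{R/2}^\infty\frac{t^{1-A}\,dt}{(d+|t-R|)^2}\le C\frac{R^{1-A}}d .
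\]
By \eqref{far1}, the set where $s(y)>s/2$ contributes at most $Cs^{-B}R^{1-A}\ln R$ to $|U_e|+|\nabla U_e|$. On its complement we have $s(z)\ge s/2$ and $|z|>d/4$. So the complement contributes at most
\[
\frac Cs\int_{R/2}^\infty\frac{t^{1-A}\,dt}{d+|t-R|}\le\frac CsR^{1-A}\ln R
\]
to $|U_e|$. If $s\ge R/2$, then $|E(z)|+|\nabla E(z)|\le CR^{-2}$ on the complement, and the last assertion follows from \eqref{mom} and $B>1$.
\end{pf}

The field $\overline{f_i}$ is axisymmetric, so
\[
\overline{f_i}=f^ae_1+f^s+\nabla'h .
\]
Here $f^s$ is the azimuthal part, which is solenoidal. The function $-h(y)$ is the integral of the cylindrical radial component from $|y'|$ to $\infty$ at fixed $y_1$. It vanishes outside $B_{R/2}$. Since $\omega$ decreases in $|y'|$, we have
\begin{equation}\label{h}
|h|\le CR\,\omega,\qquad\|h\|_1\le C\int_{B_{R/2}}|y'|\,\omega\,dy,
\end{equation}
the second bound by Fubini's theorem. Convolution with $E$ annihilates $\nabla h=\nabla'h+\partial_1h\,e_1$, and $E*f^s=\chi*f^s$. So \eqref{E1} gives $E*\overline{f_i}=\W+\Y$, with a wake part and a potential part
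\begin{align*}
\W&:=\chi*f^s+(\chi e_1-\tau^{-1}\nabla\chi)*f^a-\partial_1(\chi e_1-\tau^{-1}\nabla\chi)*h,\\
\Y&:=\tau^{-1}\nabla(G*f^a-\partial_1G*h).
\end{align*}
Put $\eta(z):=e^{-\tau\sigma(z)/8}$. By \eqref{chi} and \eqref{h}, for $|x|=R$,
\begin{equation}\label{WY}
|\W|+|\nabla\W|+R|\partial_1\W|\le\frac CR\int_{B_{R/2}}\eta(x-y)\,\omega(y)\,dy,\qquad|\Y|+R|\nabla\Y|\le\frac C{R^2}.
\end{equation}
We also note that, for $|x|=R$ and $|y|\le R/2$,
\begin{equation}\label{schur}
\int_\dB\eta(x-y)\,do_x\le CR,\qquad\int_{B_{R/2}\cap\{y_1=t\}}\eta(x-y)\,dy'\le CR .
\end{equation}
For the first bound, put $z:=x-y$ and parametrize $\dB$ by $\hat z:=z/|z|$. Then $n\cdot\hat z\ge1/3$, $do_x\le CR^2d\hat z$ and $\sigma(z)\ge R(1-\hat z_1)/2$. The second bound follows from $\sigma(z)\ge|z'|^2/(3R)$.

\begin{lem}\label{wake}
We have $\|\W\|_\dB\le CR^{-1/2}$. If $m=m_R$ or $m=m_R^0+1/R$, then
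\[
\|(\partial_r+m)\W\|_\dB\le C\varepsilon_R .
\]
\end{lem}
\begin{pf}
The first claim follows from \eqref{WY}, \eqref{schur} and Minkowski's inequality. Let $|x|=R$, $|y|\le R/2$ and $z:=x-y$. By \eqref{tri},
\begin{equation}\label{sx}
\sigma(x)\le8|y|\sigma(y)/R+12\sigma(z).
\end{equation}
For any function $K$, \eqref{sig} and $m\le Cs(x)/R$ give
\begin{equation}\label{crude}
|(\partial_r+m)K|\le|\partial_1K|+C(s(x)/R)^{1/2}|\nabla K|+C(s(x)/R)|K|.
\end{equation}
Together with \eqref{chi} and \eqref{sx}, this shows that
\begin{equation}\label{k1}
|(\partial_r+m)\partial_1^j\partial^\nu\chi(x-y)|\le CR^{-2-j-|\nu|/2}\bigl(1+|y|s(y)/R\bigr)\eta(z).
\end{equation}
For $\chi$ itself we need a better bound. Differentiation gives
\[
\Bigl(\partial_r+m_R^0+\frac1R\Bigr)\chi(x-y)=\chi(z)\Bigl[\frac\tau2(1-n\cdot\hat z)+n\cdot\Bigl(\frac x{|x|^2}-\frac z{|z|^2}\Bigr)\Bigr].
\]
The vector in the last term has length $|y|/(R|z|)$. Further, $1-n\cdot\hat z\le|n\times\hat z|^2=|n\times y|^2/|z|^2$, and
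\[
|n\times y|^2\le2|y|^2|n'|^2+2\bigl|y-|y|e_1\bigr|^2\le2|y|\sigma(x)+4|y|\sigma(y)\le6|y|s(y)s(z).
\]
So the whole expression is bounded by $CR^{-3}|y|s(y)\eta(z)$.

If $m=m_R$, there is the additional term $m_R^0\zeta_R\chi(z)$, which is at most
\[
CR^{-2}\sigma(x)\min\{1,\sigma(x)^2R^{-1/2}\}\,e^{-\tau\sigma(z)/2}.
\]
If $\sigma(x)\le24\sigma(z)$, this is at most $CR^{-5/2}\eta(z)$. Otherwise \eqref{sx} gives $\sigma(x)\le16|y|\sigma(y)/R$, and the term is at most $CR^{-3}|y|s(y)\eta(z)$.

We combine these bounds with \eqref{k1}, \eqref{h} and $|y|s(y)\omega\le\br y^{1-A}$, and obtain
\[
|(\partial_r+m)\W(x)|\le C\int_{B_{R/2}}\eta(x-y)\bigl[R^{-5/2}\omega+R^{-3}|h|+R^{-3}\br y^{1-A}\bigr]dy .
\]
By \eqref{schur} and Minkowski's inequality, the first two terms contribute at most $CR^{-2}(1+\|h\|_1)\le C\varepsilon_R$ to the norm in $L^2(\dB)$. By \eqref{schur} and Schur's test, the kernel $\eta(x-y)$ maps $L^2$ of each slice $B_{R/2}\cap\{y_1=t\}$ into $L^2(\dB)$ with norm at most $CR$. So the third term contributes at most
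\[
CR^{-2}\int_{|t|<R/2}\bigl\|\br y^{1-A}\bigr\|_{L^2(\{y_1=t\})}dt\le CR^{-2}\int_0^R(1+t)^{2-A}dt\le C\varepsilon_R .
\]
\end{pf}

Define
\begin{equation}\label{alpha}
\beta:=\int_{\R^3}f\,dy,\qquad\alpha:=\beta-\tau\Phi e_1 .
\end{equation}
The main result of this section identifies the residual of the exterior flow in \eqref{abc}.

\begin{thm}\label{res}
We have $\alpha=3\lim_{R\to\infty}\int_\dB p\,n\,do$, and
\begin{align*}
\Bigl\|\LL_{m_R}(u,p)+\frac{\alpha_1+\alpha'\cdot n}{4\pi R^2}\,n\Bigr\|_\dB&\le C\varepsilon_R,\\
\Bigl\|\LL_{m_R^0}(u,p)+\frac{\alpha_1(1+n_1)/2+\alpha'\cdot n}{4\pi R^2}\,n\Bigr\|_\dB&\le C(\varepsilon_R+R^{-3/2}).
\end{align*}
\end{thm}
\begin{pf}
Let $m\in\{m_R,m_R^0\}$ and $\Y^*:=\Y-\Phi\nabla G$. Near $\dB$,
\begin{equation}\label{dec}
u=U^\perp+U_e+\W+\Y^* .
\end{equation}
By \eqref{crude} and Lemma \ref{far}, $|\LL_m(U_e,P_e)|\le C(R^{1/2-A}s^{-1/2}+R^{-A}\ln R)$. The norm of this function in $L^2(\dB)$ is at most $C\varepsilon_R$, and so is that of $P_e$. Lemma \ref{rep} gives the same bound for $(\partial_r+m)U^\perp$. Lemma \ref{wake} gives it for $(\partial_r+m)\W$, with an additional $CR^{-3/2}$ if $m=m_R^0$.

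By the mean value theorem, \eqref{mom} and \eqref{h}, we have uniformly on $\dB$
\[
\Y^*=-\frac{\alpha_1n}{4\pi\tau R^2}+O(\varepsilon_R/R),\quad\partial_r\Y^*=O(R^{-3}),\quad p-P_e=\frac{\alpha\cdot n}{4\pi R^2}+O(\varepsilon_R/R).
\]
Since $R\varepsilon_R\to0$, the formula for $\alpha$ follows. Moreover, up to the errors stated in the theorem, $\LL_m(u,p)$ equals
\[
-(4\pi R^2)^{-1}\bigl[\alpha_1(m/\tau+n_1)+\alpha'\cdot n\bigr]n .
\]
Now $m_R^0/\tau+n_1=(1+n_1)/2$, and $m_R/\tau+n_1=1+(\tau R)^{-1}-(1-n_1)(1-\zeta_R)/2$. It remains to note that
\[
\|(1-n_1)(1-\zeta_R)\|_\dB^2\le2\pi\int_0^\infty\frac{\sigma^2\,d\sigma}{(\sigma^2+\sqrt R)^2}\le C .
\]
\end{pf}

\subsection*{Decay estimates in the non-linear case}

We recall the following result.

\begin{thm}[{\cite[Theorem 1.1]{DKN13}, see \cite[Theorem 2.6]{DKN}}]\label{known}
Assume \eqref{F} with $B\in[0,3/2]$ and $A+B\ge7/2$, and let $(u,p)$ be a weak solution of \eqref{nl}. Then $|u|\le C(|x|s)^{-1}$ and $|\nabla u|\le C(|x|s)^{-3/2}$ for large $|x|$.
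\end{thm}

The resulting bound for $(u\cdot\nabla)u$ is not sufficient for our purpose, so we improve it.

\begin{thm}\label{conv}
Assume \eqref{F} with $\kappa>4$, and let $(u,p)$ be a weak solution of \eqref{nl}. Then $|(u\cdot\nabla)u|\le C|x|^{-3}s^{-3/2}$ for large $|x|$.
\end{thm}
\begin{pf}
We may assume $A>3$ and $1<B<3/2$, so that Theorem \ref{known} applies. Then $|F|\le C|x|^{-A_1}s^{-3/2}$ for some $A_1\in(5/2,3)$. The pair $(u,p)$ solves \eqref{lin} with the right-hand side $\widetilde F:=F-\tau(u\cdot\nabla)u$, which belongs to $L^{6/5}(\D_t)^3$ for every $t$. We enlarge $S$ whenever necessary.

Suppose that $|\widetilde F|\le C|x|^{-a}s^{-3/2}$ with $5/2\le a<3$, and use \eqref{dec} with the exponents $(a,3/2)$. We claim that, on $\dB$,
\begin{equation}\label{boot}
|u'|+(Rs)^{1/2}|\partial_1u|\le C(R^{-3/2}+R^{1-a}\ln^2R).
\end{equation}
For $U^\perp$, $U_e$ and $\Y^*$, this follows from Lemmas \ref{rep} and \ref{far} and from \eqref{WY}. Since $s(x)\le s(y)s(x-y)$ and $s^{1/2}\omega\in L^1$, inequality \eqref{WY} also gives $s^{1/2}|\partial_1\W|\le CR^{-2}$. The field $f^s$ has mean zero on circles around the axis. Hence we may replace $\chi(x-y)$ by $\chi(x-y)-\chi(x-y_1e_1)$ in $\chi*f^s$. So \eqref{chi}, \eqref{h} and \eqref{sig} yield
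\[
|\W'|\le CR^{-3/2}\int_{B_{R/2}}(1+|y'|)\,\omega\,dy\le CR^{-3/2}\int_0^R(1+t)^{3/2-a}\ln(2+t)\,dt .
\]
This proves \eqref{boot}. By Theorem \ref{known},
\[
|(u\cdot\nabla)u|\le|u||\partial_1u|+|u'||\nabla u|\le C(Rs)^{-3/2}(R^{-3/2}+R^{1-a}\ln^2R).
\]
Theorem \ref{known} allows us to take $a=5/2$. The last inequality then allows $a=A_1$, and this choice gives the assertion.
\end{pf}

\section{The linear problem with artificial boundary conditions}

For $v,g\in H^1(\D_R)^3$ and $m\in L^\infty(\dB)$, put
\begin{align*}
a_R(v,g)&:=\int_{\D_R}\bigl[\nabla v\cdot\nabla g+(\tau\partial_1v-\varrho\A v)\cdot g\bigr]dx,\\
a_R^m(v,g)&:=a_R(v,g)+\int_\dB m\,v\cdot g\,do .
\end{align*}
The weak form of \eqref{lin}, \eqref{abc} asks for $(V,P)\in H^1(\D_R)^3\times L^2(\D_R)$ with $\dv V=0$, $V|\partial\D=b$ and
\begin{equation}\label{weak}
a_R^m(V,g)-\int_{\D_R}P\dv g\,dx=\int_{\D_R}F\cdot g\,dx\qquad(g\in W_R).
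\end{equation}
For $m=m_R^0$ this is the problem of \cite{DKN}, and the next lemma is proved as in that paper.

\begin{lem}\label{wp}
Let $m\ge m_R^0$, and let $(u,p)$ be a weak solution of \eqref{lin}. Then $a_R^m(w,w)\ge(\en w)^2$ for $w\in W_R$. Problem \eqref{weak} has a unique solution $(V_R,P_R)$, and $w:=u-V_R$ is the unique element of $X_R$ with
\begin{equation}\label{err}
a_R^m(w,g)=\ell_R(g):=\int_\dB\LL_m(u,p)\cdot g\,do\qquad(g\in X_R).
\end{equation}
\end{lem}
\begin{pf}
The field $e_1\times x$ is tangent to $\dB$, so
\[
a_R^m(w,w)=\|\nabla w\|_2^2+\int_\dB\Bigl(m+\frac\tau2n_1\Bigr)|w|^2do\ge(\en w)^2 .
\]
Split $g\in W_R$ as $(1-\phi)g+\phi g$. The first summand lies in $H^1_0(\D_R)^3$ and is an admissible test function for $(u,p)$. For the second we integrate by parts. This gives
\begin{equation}\label{green}
a_R(u,g)-\int_{\D_R}(p\dv g+F\cdot g)\,dx=\int_\dB(\partial_ru-pn)\cdot g\,do .
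\end{equation}
So \eqref{weak}, restricted to $g\in X_R$, is equivalent to \eqref{err}. The latter is uniquely solvable by the Lax--Milgram lemma. The pressure $P_R$ exists and is unique because $\dv$ maps $W_R$ onto $L^2(\D_R)$ \cite[Corollary 4.3]{DK00}.
\end{pf}

\begin{thm}\label{main}
Assume \eqref{F}, and let $(u,p)$ be a weak solution of \eqref{lin}. Let $\lambda\le2$ and $\lambda<\kappa-2$.
\begin{itemize}
\item[(a)] If $m=m_R$, then $\en{u-V_R}\le CR^{-\lambda}$. In particular,
\[
\en{u-V_R}\le CR^{-2}\qquad\text{if }A+\min\{1,B\}>4 .
\]
If $B>1$, then $\en{u-V_R}\le C(R^{-2}+R^{1-A}\ln R)$.
\item[(b)] If $m=m_R^0$, then $\en{u-V_R}\le C(|\alpha_1|R^{-1}+R^{-3/2}+R^{-\lambda})$.
\end{itemize}
\end{thm}
\begin{pf}
By the reduction at the beginning of Section 2, we may assume $B>1$ and $\varepsilon_R\le CR^{-\lambda}$. Put
\[
k:=\frac{e_1\times\alpha'}{4\pi\varrho R^3},\qquad\Theta:=\frac12\curl(\phi\,k\times x).
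\]
Then $\Theta\in X_R$ and $\en\Theta\le CR^{-2}$. Outside $B_{3S}$ we have $\Theta=k$ and $L\Theta=\varrho\,e_1\times k=-\alpha'/(4\pi R^3)$. Inside $B_{3S}$ we have $|L\Theta|\le CR^{-3}$. For $g\in X_R$, the divergence theorem gives
\[
\int_{\D_R}\alpha'\cdot g\,dx=R\int_\dB(\alpha'\cdot n)\,n\cdot g\,do,\qquad\int_\dB n\cdot g\,do=0 .
\]
Integrating by parts and using \eqref{sob}, we find
\[
\Bigl|a_R^m(\Theta,g)+\int_\dB\frac{\alpha_1+\alpha'\cdot n}{4\pi R^2}\,n\cdot g\,do\Bigr|\le CR^{-2}\en g .
\]
Let $m=m_R$ and $w:=u-V_R$. By \eqref{err} and Theorem \ref{res},
\[
|a_R^m(w-\Theta,g)|\le C\varepsilon_R\en g\qquad(g\in X_R).
\]
The choice $g=w-\Theta$ gives $\en{w-\Theta}\le C\varepsilon_R$, which proves (a). For $m=m_R^0$, Theorem \ref{res} adds $C(|\alpha_1|R^{-1}+R^{-3/2})\en g$ to the right-hand side. This proves (b).
\end{pf}

For fixed $t\ge S$, the same bounds hold for $\inf_{c\in\R}\|p-P_R-c\|_{L^2(\D_t)}$. Indeed, $\nabla(p-P_R)=-L(u-V_R)$, and Ne\v cas' inequality applies on $\D_t$.

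\section{Lower bounds for the truncation error}

We use two kinds of test functions. For the first, fix $\psi\in C_0^\infty((0.9,1))$ with $\psi\ge0$ and $\psi\ne0$, and put
\[
g_R(x):=\psi(|x'|/R)\,e_1 .
\]
Then $g_R\in X_R$, $\partial_1g_R=\A g_R=0$ and $\en{g_R}\le CR$. After integration by parts, the terms of $a_R(w,g_R)$ containing $\tau$ and $\varrho$ reduce to $\tau\int_\dB n_1w\cdot g_R\,do$. Hence, for $m\in\{m_R,m_R^0\}$,
\begin{equation}\label{gR}
|a_R^m(w,g_R)|\le CR\,\en w\qquad(w\in X_R).
\end{equation}
The second kind has prescribed boundary values.

\begin{lem}\label{ext}
Let $v\in H^1(\Sigma_R)^3$ with $\int_\dB v\cdot n\,do=0$. There is $g\in X_R$ with $g=v$ on $\dB$ and
\[
|a_R(w,g)|\le CR\,\|v\|_{H^1(\Sigma_R)}\en w\qquad(w\in X_R).
\]
\end{lem}
\begin{pf}
Put $M:=\|v\|_{H^1(\Sigma_R)}$. Let $\vartheta$ be a radial cut-off function with $\vartheta=1$ on $\dB$, $\vartheta=0$ on $B_{R-1}$ and $|\nabla\vartheta|\le C$. Let $H$ be harmonic in $B_R$ with $\partial_rH=v\cdot n$ on $\dB$. Then
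\[
\|\nabla H\|_\dB\le C\|v\|_\dB\le CM,\qquad\|\nabla^2H\|_{L^2(B_R)}\le C\|\nabla(\vartheta v)\|_{L^2(B_R)}\le CM .
\]
Indeed, on the unit ball the first inequality of each pair follows from spherical harmonics and from $H^2$-regularity, respectively, for fields vanishing on $B_{1/2}$. Both are invariant under scaling. Since $\A\nabla H=\nabla((e_1\times x)\cdot\nabla H)$, integration by parts gives
\begin{align*}
a_R(w,\nabla H)={}&\int_{\D_R}\nabla w\cdot\nabla^2H\,dx\\
&+\int_\dB\bigl[\tau n_1w\cdot\nabla H-(w\cdot n)(\tau e_1-\varrho\,e_1\times x)\cdot\nabla H\bigr]do .
\end{align*}
This is bounded by $CRM\en w$. It remains to correct the boundary values of $\nabla H$.

The field $g_1:=(\phi-1)\nabla H-\mathfrak B(\nabla\phi\cdot\nabla H)$ is solenoidal, vanishes outside $B_{4S}$, and equals $-\nabla H$ near $\partial\D$. By \eqref{sob}, $\|g_1\|_{H^1}\le CM$.

The field $\tilde v:=\vartheta(v-\nabla H)$ has zero normal trace on $\partial\Sigma_R$, and $\|\tilde v\|_{H^1}\le CM$ by \eqref{sob}. Cover $\Sigma_R$, with bounded overlap, by its intersections $Q_j$ with cones over caps of radius $1$ on $\dB$. Take a subordinate partition of unity $\varphi_j$ with uniformly bounded gradients. Each $\dv(\varphi_j\tilde v)$ has mean zero on $Q_j$. The $Q_j$ are uniformly Lipschitz and of unit size. So there are $b_j\in H^1_0(Q_j)^3$ with $\dv b_j=\dv(\varphi_j\tilde v)$ and $\|b_j\|_{H^1}\le C\|\tilde v\|_{H^1(Q_j)}$. Then $g_2:=\tilde v-\sum_jb_j$ is solenoidal, vanishes on $B_{R-1}$, equals $v-\nabla H$ on $\dB$, and satisfies $\|g_2\|_{H^1}\le CM$.

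The coefficients of $a_R$ are $O(R)$, so \eqref{sob} gives $|a_R(w,g_1+g_2)|\le CRM\en w$. Take $g:=\nabla H+g_1+g_2$.
\end{pf}

\begin{thm}\label{exact}
In the situation of Theorem \ref{main},
\begin{align*}
\liminf_{R\to\infty}R\,\en{u-V_R}&\ge c|\alpha_1|\quad\text{if }m=m_R^0,\\
\liminf_{R\to\infty}R^2\en{u-V_R}&\ge c|\alpha'|\quad\text{if }m=m_R .
\end{align*}
\end{thm}
\begin{pf}
Recall that $R\varepsilon_R\to0$. For $m=m_R^0$, Theorem \ref{res} and symmetry give
\begin{equation}\label{l0}
\ell_R(g_R)\to-\frac{\alpha_1}{8\pi}\int_{\partial B_1}n_1^2\,\psi(|n'|)\,do .
\end{equation}
Now use \eqref{err} and \eqref{gR}. For $m=m_R$, let $g$ be the extension of the constant field $\alpha'$ from Lemma \ref{ext}. Then $\ell_R(g)\to-|\alpha'|^2/3$, whereas $|a_R^m(w,g)|\le CR^2|\alpha'|\en w$.
\end{pf}

The linear functionals $\alpha_1$ and $\alpha'$ do not vanish identically. Fix $x_0\in\D$, and let $H$ be $G(\cdot-x_0)$ or $\partial_2G(\cdot-x_0)$. Then
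\begin{equation}\label{pot}
u=\nabla H,\qquad p=-(\tau e_1-\varrho\,e_1\times x)\cdot\nabla H
\end{equation}
solves \eqref{lin} with $F=0$. In the first case $\alpha_1=\tau$, and in the second $\alpha=\varrho e_3$.

We now consider arbitrary boundary conditions. Let $\mathbf t=\partial_rV-Pn$ be the traction of a truncated flow. The energy entering through $\dB$ has the density $\mathbf t\cdot V-\frac\tau2n_1|V|^2$. We call a boundary condition \emph{pointwise energy-stable} if it makes this density nonpositive. Examples are the condition $V=0$, condition \eqref{abc} with $m\ge m_R^0$, and $\mathbf t+MV=0$ for any matrix field $M$, of any size, with $\xi\cdot M\xi\ge-\frac\tau2n_1|\xi|^2$. The next theorem covers all such conditions, and also all matrix fields with $\|M\|_\infty=o(R)$.

\begin{thm}\label{barrier}
Let $(u,p)$ be given by \eqref{pot} with $H=\partial_2G(\cdot-x_0)$. There are $\delta,R_0>0$ with the following property. Let $R\ge R_0$, $V\in u+X_R$ and $\mathbf t\in L^2(\dB)^3$ satisfy
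\[
a_R(V,g)=\int_\dB\mathbf t\cdot g\,do\quad(g\in X_R),\qquad\mathbf t\cdot V\le\delta R\,|V|^2\quad\text{a.e. on }\dB .
\]
Then $\en{u-V}\ge\delta R^{-2}$.
\end{thm}
\begin{pf}
On $\Sigma_R$ we have $|u|+R|\nabla u|\le CR^{-3}$, and on $\dB$
\[
u\cdot n=\frac{n_2}{2\pi R^3}+O(R^{-4}),\qquad p=\frac{\varrho\,n_3}{4\pi R^2}+O(R^{-3}).
\]
Suppose that $w:=u-V$ satisfies $\en w<\delta R^{-2}$, where $\delta\le1$. Then $\|V\|_{H^1(\Sigma_R)}+\|V\|_\dB\le CR^{-2}$.

Fix a smooth function $\psi_+\ge0$, $\psi_+\ne0$, on the unit sphere, with support in $\{n_2>0,\ \varrho n_3<0\}$. Put $\psi_-(n):=\psi_+(-n)$. For some $c_0>0$,
\[
R\int_\dB\psi_\pm V\cdot n\,do=\pm c_0+O(\delta+R^{-1}).
\]
So, for small $\delta$ and large $R$, there is $q\in[1/2,2]$ such that $\Psi:=\psi_++q\psi_-$ satisfies $\int_\dB\Psi V\cdot n\,do=0$. Let $g$ be the extension of $\Psi(n)V$ from Lemma \ref{ext}. Then $|a_R(w,g)|\le C\delta R^{-3}$. By \eqref{green}, and since $\varrho n_2n_3<0$ on the support of $\Psi$,
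\begin{align*}
\int_\dB\Psi\,\mathbf t\cdot V\,do&=\int_\dB\Psi(\partial_ru-pn)\cdot(u-w)\,do-a_R(w,g)\\
&\ge-\int_\dB\Psi\,p\,u\cdot n\,do-C(\delta+R^{-1})R^{-3}\\
&\ge\bigl(c-C\delta-CR^{-1}\bigr)R^{-3}.
\end{align*}
By assumption, the left-hand side is at most $C\delta R^{-3}$. The constants do not depend on $\delta$, so this is a contradiction for small $\delta$ and large $R$.
\end{pf}

\begin{rem}\rm
For $\kappa<4$, the exponent $\kappa-2$ in Theorem \ref{main} is the limit for any method that uses only the data in $\D_R$, if the estimate is to be uniform for bounded data. The field
\[
u:=\tfrac12R^{1-\kappa}\curl\bigl((1-\phi(2Sx/R))\,e_1\times x\bigr)
\]
equals $R^{1-\kappa}e_1$ in $B_R$. The force $F:=Lu$ vanishes in $B_R$ and satisfies $|F|\le C|x|^{-\kappa}$. The solution with $F=0$ and the same boundary values has the same data in $\D_R$, but its norm in $L^2(\dB)$ is $o(R^{2-\kappa})$. So the two flows differ by at least $cR^{2-\kappa}$ in the norm $\en\cdot$.
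\end{rem}

\section{The non-linear problem with artificial boundary conditions}

Assume \eqref{F} with $\kappa>4$, and let $(u,p)$ be a weak solution of \eqref{nl}. By Theorem \ref{known}, $u\in L^3$ and $\nabla u\in L^{3/2}$. By Theorem \ref{conv}, after enlarging $S$, the results of Sections 2 and 3 apply to $\widetilde F=F-\tau(u\cdot\nabla)u$ with $A=3$ and some $B\in(1,3/2)$. We take $f$, $\alpha$ and $\beta$ accordingly. The number $\beta_1$ is the strength of the wake; see \eqref{u1} below.

We call $u$ \emph{nondegenerate} if $w=0$ is the only solenoidal field with $w\in L^6$, $\nabla w\in L^2$ and $w|\partial\D=0$ such that
\[
Lw+\tau(u\cdot\nabla)w+\tau(w\cdot\nabla)u
\]
vanishes on all solenoidal test functions in $C_0^\infty(\overline\D^c)^3$. Put
\[
\N(v,w)(g):=\tau\int_{\D_R}(v\cdot\nabla)w\cdot g\,dx .
\]
The truncated problem for \eqref{nl} is \eqref{weak} with $\N(V,V)(g)$ added on the left. The boundary condition is still the linear condition \eqref{abc}.

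\begin{thm}\label{mainnl}
Let $u$ be nondegenerate, and let $m=m_R$ or $m=m_R^0$. There are $\delta,R_0>0$ such that, for $R\ge R_0$, the truncated problem has exactly one solution $(V_R,P_R)$ with $\en{u-V_R}\le\delta R^{-1/2}$. It satisfies
\begin{alignat*}{2}
c\beta_1^2\ln R-C&\le R^2\en{u-V_R}\le C\ln R&\qquad&\text{if }m=m_R,\\
c|\alpha_1|-o(1)&\le R\,\en{u-V_R}\le C&&\text{if }m=m_R^0 .
\end{alignat*}
\end{thm}
\begin{pf}
Define $\mathcal K_R,\mathcal T_R:X_R\to X_R'$ by
\[
\mathcal K_Rw:=\N(u,w)+\N(w,u),\qquad\mathcal T_Rw:=a_R^m(w,\cdot)+\mathcal K_Rw .
\]
By H\"older's inequality and \eqref{sob}, for $v,w\in X_R$,
\begin{equation}\label{N}
\|\mathcal K_Rw\|\le C(\|u\|_3+\|\nabla u\|_{3/2})\en w,\qquad\|\N(v,w)\|\le CR^{1/2}\en v\en w .
\end{equation}
As in Lemma \ref{wp}, $V=u-w$ solves the truncated problem, with a unique pressure, if and only if $w\in X_R$ and
\begin{equation}\label{fix}
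\mathcal T_Rw=\ell_R+\N(w,w).
\end{equation}

\emph{Step 1: $\mathcal T_R$ has a uniformly bounded inverse for large $R$.}
For fixed $R$, the operator $\mathcal K_R$ is compact, because $X_R$ embeds compactly in $L^3$. So $\mathcal T_R$ is a Fredholm operator of index zero, and it suffices to prove $\en w\le C\|\mathcal T_Rw\|$.

Suppose instead that $R_j\to\infty$, $|w_j|^{(R_j)}=1$ and $\|\mathcal T_{R_j}w_j\|\to0$. A subsequence converges weakly in $H^1(\D_t)$ and strongly in $L^4(\D_t)$ for every $t$. By \eqref{sob}, the limit lies in $L^6$ and has a square integrable gradient. It solves the homogeneous linearized problem, so it is zero. For each $t$,
\[
|(\mathcal K_{R_j}w_j)(w_j)|\le C(t)\|w_j\|_{L^4(\D_t)}+C\bigl(\|u\|_{L^3(B_t^c)}+\|\nabla u\|_{L^{3/2}(B_t^c)}\bigr).
\]
Hence the left-hand side tends to zero. This contradicts
\[
1\le a_{R_j}^m(w_j,w_j)=(\mathcal T_{R_j}w_j)(w_j)-(\mathcal K_{R_j}w_j)(w_j).
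\]

\emph{Step 2: existence and upper bounds.}
Let $w_*\in X_R$ solve \eqref{err}. By Theorem \ref{main}, $\en{w_*}\le CR^{-2}\ln R$ if $m=m_R$, and $\en{w_*}\le CR^{-1}$ if $m=m_R^0$. By Step 1 and \eqref{N}, the same bounds hold for
\[
w_0:=\mathcal T_R^{-1}\ell_R=w_*-\mathcal T_R^{-1}\mathcal K_Rw_* .
\]
For small $\delta$ and large $R$, the map $w\mapsto w_0+\mathcal T_R^{-1}\N(w,w)$ is a contraction of the closed ball of radius $\delta R^{-1/2}$ in $X_R$, by \eqref{N}. Its fixed point $w$ solves \eqref{fix} and satisfies $\en w\le2\en{w_0}$.

\emph{Step 3: lower bounds.}
By \eqref{fix}, \eqref{N} and \eqref{gR},
\begin{equation}\label{low}
|\ell_R(g_R)|\le CR\,\en w .
\end{equation}
For $m=m_R^0$ the claim now follows from \eqref{l0}.

Let $m=m_R$. On $\Gamma:=\dB\cap\operatorname{supp}g_R$ we have $n_1^2<1/5$, $\sigma\ge R/2$ and $m=\tau(1-n_1)+O(R^{-1})$. We insert \eqref{dec} into $\ell_R(g_R)$. Since $m$ and $g_R$ are axisymmetric, $U^\perp$ contributes nothing, and the pressure may be replaced by its mean over circles. By Lemma \ref{far}, $\LL_m(U_e,P_e)=O(R^{-3})$ on $\Gamma$. For $x\in\Gamma$, either $\sigma(x-y)\ge R/4$, or $\sigma(y)\ge R/4$ and then $\omega(y)\le CR^{-4}$. So \eqref{WY} and \eqref{schur} give $|\W|+|\nabla\W|\le CR^{-3}$ on $\Gamma$.

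The circular mean of $p-P_e$ on $\dB$ is
\[
-\nabla G*\overline{f_i}+\tau\Phi\partial_1G=-\partial_1G*f^a+\partial_1^2G*h+\tau\Phi\partial_1G=-\tau\Y_1^* .
\]
On $\Gamma$ we have
\[
e_1\cdot\LL_m(\Y^*,-\tau\Y_1^*)=\partial_r\Y_1^*+(m+\tau n_1)\Y_1^*=\tau\Y_1^*+O(R^{-3}).
\]
As $A=3$ and $1<B<3/2$, Lemma \ref{geo} and \eqref{h} give $\int_{B_R}|y|^2\omega\le CR$ and $\|h\|_1\le C\int\br y^{-5/2}s^{1/2-B}dy\le C$. So Taylor's formula and \eqref{mom} yield
\[
\tau\Y_1^*=\alpha_1\partial_1G-\mu_R\,\partial_1^2G+O(R^{-3}),\qquad\mu_R:=\int_{B_{R/2}}y_1f_1\,dy .
\]
The function $\partial_1G$ is odd in $x_1$, and $-\partial_1^2G=(1-3n_1^2)/(4\pi R^3)\ge cR^{-3}$ on $\Gamma$. Therefore
\begin{equation}\label{mu}
R\,\ell_R(g_R)=c_\psi\mu_R+O(1)\qquad\text{with a constant }c_\psi>0 .
\end{equation}
Outside $B_{4S}$ we have $f_1=F_1-\tau\dv(u_1u)$. Moreover $|y||F|$ is integrable there, and $R\int_{\partial B_{R/2}}|u|^2do\le C$ by Theorem \ref{known}. Integration by parts gives
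\[
\mu_R=\tau\int_{4S<|y|<R/2}u_1^2\,dy+O(1).
\]
Finally, by \eqref{chi} and \eqref{mom}, $\chi*f^a=\beta_1\chi+O(R^{-3/2}\ln R)$ on $\dB$. All other terms in the first component of \eqref{dec} are $O(R^{-2}\ln R)$. Thus
\begin{equation}\label{u1}
u_1(x)=\beta_1\chi(x)+O(|x|^{-3/2}\ln|x|)\qquad(|x|\to\infty).
\end{equation}
The set $\partial B_t\cap\{\sigma\le1\}$ has area $2\pi t$, and $\chi\ge c/t$ on it. Hence $\mu_R\ge c\beta_1^2\ln R-C$. Together with \eqref{low} and \eqref{mu}, this completes the proof.
\end{pf}

\begin{rem}\rm
Nondegeneracy is used only in Step 1. If $\|u\|_3+\|\nabla u\|_{3/2}$ is small, then $\mathcal T_R$ is uniformly coercive by \eqref{N}, and Theorem \ref{mainnl} holds without this assumption. We do not treat degenerate solutions. The logarithmic lower bound concerns the coefficient $m_R$ only; we do not know whether another pointwise energy-stable condition avoids the logarithm.
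\end{rem}

\end{document}
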